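\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}
{\theorembodyfont{\rmfamily}\newtheorem{comment}{Comment}[section]}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}[section]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\cq}{\hfill$\square$}
\newcommand{\proof}{\noindent{\bf Proof:} }

\begin{document}

\title{{\bf THE EXACT HAUSDORFF MEASURE OF L\'EVY TREES}}
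\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a real tree is coded by a real valued function, the time parametrization of the function corresponds to a measure on the tree. We determine when the mass measure of a L\'evy tree is a Hausdorff measure. Let $\psi$ be the branching mechanism. For every compact L\'evy tree, the mass measure is comparable to a Hausdorff measure on a set of full mass iff $\limsup_{\lambda\to\infty}\psi(2\lambda)/\psi(\lambda)=4$. If $\liminf_{\lambda\to\infty}\psi(2\lambda)/\psi(\lambda)>2$, the same condition is necessary and sufficient for the whole tree to have an exact Hausdorff gauge, and when it fails, an integral test decides for every gauge whether the measure of the tree is zero or infinite. This settles the case of stable trees, left open by Duquesne and Le Gall (2006). We prove a similar test for the support of super-Brownian motion with stable branching in high dimensions. We also show that on Aldous's continuum random tree, the Hausdorff measure with gauge $r^2\log\log(1/r)$ equals $2\pi^2$ times the mass measure.

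\medskip
\noindent{\it MSC 2020 subject classifications}: Primary: 60J80, 28A78; secondary: 60G17, 60G51, 60J68.

\medskip
\noindent{\it Key words and phrases}: real tree, L\'evy tree, stable tree, height process, Hausdorff measure, integral test, super-Brownian motion.
\end{abstract}

\section{Introduction}

Let $h$ be a continuous non-negative function on $[0,\zeta]$ with $h(0)=0$. The pseudo-distance
$$d_h(s,t)=h(s)+h(t)-2\min_{[s\wedge t,\,s\vee t]}h$$
defines a compact real tree. The projection $p$ from $[0,\zeta]$ onto this tree provides a root $\rho=p(0)$, a linear order, and a measure, which is the image of Lebesgue measure. Duquesne \cite{Du06} proved that these data determine $h$, under a minimality condition that is automatic when the measure is carried by the leaves. He also proved that a change of measure amounts to a change of time. The measure is thus the clock of the coding. The distance provides natural candidates for this clock, namely the Hausdorff measures. In this paper we find out when one of them is the right one for the L\'evy trees of Le Gall and Le Jan \cite{LGLJ}, which are the scaling limits of Galton-Watson trees.

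Let us fix some notation. A {\it branching mechanism} is a function
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\Pi(dx),$$
where $\alpha,\beta\geq0$ and $\int (x\wedge x^2)\,\Pi(dx)<\infty$. We always assume that $\int_1^\infty d\lambda/\psi(\lambda)<\infty$, which is the condition for the tree to be compact. Let $X$ be the spectrally positive L\'evy process with Laplace exponent $\psi$, let $H$ be its height process, and let $N$ be the excursion measure of $X$ above its infimum. The {\it L\'evy tree} $(T,d,\rho)$ is the tree coded by $H$ under $N$, and its measure $\bm$ is called the {\it mass measure}. The case $\psi(\lambda)=\beta\lambda^2$ is the Brownian tree. The case $\psi(\lambda)=\lambda^\gamma$ with $1<\gamma<2$ is the {\it stable tree}.

A {\it gauge} is a continuous non-decreasing function $g:[0,\infty)\to[0,\infty)$ that vanishes at $0$ only. No other regularity is assumed. We set
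$$\cH^g_\delta(A)=\inf\Big\{\sum_i g(\diam E_i)\;:\;A\subset\bigcup_iE_i,\ \diam E_i\leq\delta\Big\}\quad{\rm and}\quad\cH^g=\lim_{\delta\downarrow0}\cH^g_\delta .$$
There are two natural notions of exactness.
\begin{itemize}
\item The gauge $g$ is {\it exact for the tree} if $N(0<\cH^g(T)<\infty)>0$. By Proposition \ref{clock}, this happens iff $\cH^g=c\,\bm$, $N$-a.e., for a constant $c\in(0,\infty)$.
\item The gauge $g$ is {\it exact for the mass measure} if $N$-a.e.\ there are a Borel set $E\subset T$ with $\bm(T\backslash E)=0$ and numbers $c_1,c_2\in(0,\infty)$ such that $c_1\bm\leq\cH^g(\cdot\cap E)\leq c_2\bm$.
\end{itemize}

Let us recall earlier work. Duquesne and Le Gall computed the dimensions of L\'evy trees in \cite{DLG05}. In \cite{DLG06} they proved that $r^2\log\log(1/r)$ is exact for the Brownian tree, with an unspecified constant. For the stable tree and the gauges
\begin{equation}\label{scale}
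r^{\frac{\gamma}{\gamma-1}}\,(\log 1/r)^{\frac1{\gamma-1}}\,(\log\log1/r)^{u},
\end{equation}
they obtained measure $0$ if $u<0$ and measure $\infty$ if $u>1/(\gamma-1)$. Duquesne \cite{Du10} then showed that no regularly varying gauge is exact for the stable tree. In \cite{Du12} he showed that, in contrast, L\'evy trees have an exact {\it packing} gauge under a lower scaling condition on $\psi$. For boundaries of Galton-Watson trees, see Hawkes \cite{Ha} and Watanabe \cite{Wa}, where the existence of an exact gauge is related to dominated variation of a tail. To our knowledge, no criterion was available for L\'evy trees, and even for stable trees the gauges of measure zero had not been identified. The difficulty is that density theorems say nothing about an exceptional set of zero mass, whose Hausdorff measure could be infinite.

Our answer is expressed in terms of
$$q(\lambda)=\frac{\psi(2\lambda)}{\psi(\lambda)}\in[2,4],\qquad q_*=\liminf_{\lambda\to\infty}q(\lambda),\qquad q^*=\limsup_{\lambda\to\infty}q(\lambda).$$
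The main result is the following.

\begin{theorem}\label{main}
Let $\psi$ be a branching mechanism as above.
\begin{itemize}
\item[(i)] The mass measure has an exact gauge iff $q^*=4$.
\item[(ii)] If $q^*<4$, then for every gauge $g$, either $\cH^g(T)=0$ $N$-a.e., or $\cH^g(T)=\infty$ $N$-a.e.
\item[(iii)] If $q^*=4$ and $q_*>2$, there is a gauge $g$ such that $\cH^g=\bm$, $N$-a.e.
\end{itemize}
In particular, when $q_*>2$, the tree has an exact gauge iff $q^*=4$.
\end{theorem}

\begin{comment}
The condition $q^*=4$ means that $\psi$, suitably rescaled, converges to $z\mapsto z^2$ along some sequence of scales (Lemma \ref{mech}). These scales may be arbitrarily sparse. Thus the answer cannot be read from the growth exponent of $\psi$: Example \ref{ex} gives a tree with an exact gauge whose mechanism is within a factor $\sqrt{\log\lambda}$ of $\lambda^\gamma$. The criterion, and the use of sparse scales, have a classical analogue in the role played by the domain of partial attraction of the normal law in generalized laws of the iterated logarithm; see Kesten \cite{Ke}. \cq
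\end{comment}

The next theorem decides between the two cases of (ii). We set
$$I(g)=\int_0^1\psi'\Big(\frac{r}{g(r)}\Big)\,dr .$$

\begin{theorem}\label{test}
Assume that $2<q_*\leq q^*<4$. For every gauge $g$, $N$-a.e.,
$$\cH^g(T)=0\quad\hbox{if }I(g)=\infty,\qquad\qquad\cH^g(T)=\infty\quad\hbox{if }I(g)<\infty .$$
\end{theorem}

For the stable tree, the test bears on $\int_0(r/g(r))^{\gamma-1}dr$. In particular the gauge (\ref{scale}) gives measure $0$ iff $u\leq1/(\gamma-1)$. In the Brownian case we identify the constant of \cite{DLG06}.

\begin{theorem}\label{brown}
Let $\psi(\lambda)=\beta\lambda^2$ and let $g(r)=r^2\log\log(1/r)$ near $0$. Then $N$-a.e.
$$\cH^g=\frac{\pi^2}{\beta}\,\bm .$$
\end{theorem}

\begin{remark}
By scaling, and since $g$ is monotone, Theorem \ref{test} for stable trees and Theorem \ref{brown} also hold for the trees normalized to have unit mass. Aldous's continuum random tree \cite{Al} is coded by twice the normalized Brownian excursion. It corresponds to $\beta=1/2$, so its constant is $2\pi^2$. \cq
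\end{remark}

The method also applies to superprocesses. For quadratic branching in dimension at least $3$, the support of super-Brownian motion at a fixed time has exact gauge $r^2\log\log(1/r)$; see \cite{DIP,Pe}. For the mechanism $\lambda^\gamma$, its dimension is known \cite{De,DLG05}. We obtain its Hausdorff measure for every gauge.

\begin{theorem}\label{super}
Let $1<\gamma<2$ and let $D_0>2/(\gamma-1)$ be an integer. Let $Z$ be a super-Brownian motion in $\R^{D_0}$ with branching mechanism $\lambda^\gamma$, started at a finite measure. Fix $t>0$ and a gauge $g$. Almost surely on $\{Z_t\neq0\}$,
$$\cH^g({\rm supp}\,Z_t)=0\ \hbox{ or }\ \infty\qquad\hbox{according as}\qquad\int_0^1\frac{r\,dr}{g(r)^{\gamma-1}}=\infty\ \hbox{ or }<\infty .$$
\end{theorem}

\begin{comment}
The exceptional set is handled by following the mean cost of an optimal covering from fine scales to coarse scales. Recursions for optimal coverings go back to Falconer \cite{Fa} and Graf \cite{Gr}. The point here is that the saving made at each scale is superlinear in the cost, so that the cost comes down from infinity. \cq
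\end{comment}

\begin{comment}
When $q_*=2$ and $q^*=4$, Theorem \ref{main} settles the problem for the mass measure but not for the whole tree. The gauges constructed in (i) and (iii) need not be doubling, and we do not determine when a doubling one exists. \cq
\end{comment}

Section \ref{prelim} collects known facts and two elementary lemmas. In Section \ref{dens} we study the mass of small balls and prove Theorem \ref{main} (i). In Section \ref{cover} we introduce the covering recursion, complete the proof of Theorem \ref{main} and prove Theorem \ref{test}. Section \ref{last} contains the proofs of Theorems \ref{brown} and \ref{super}, followed by an example.

\section{Preliminary results.}\label{prelim}

Throughout, $B(x,r)$ is a closed ball, and $c,C$ are positive constants that may change from line to line.

\subsection{L\'evy trees.}

We denote by $T(a)$ the set of points at height $a$ and by $\Gamma$ the total height of $T$. The {\it subtrees above level} $a$ are the closures of the connected components of $\{\sigma:d(\rho,\sigma)>a\}$, each rooted at its point of height $a$. The {\it skeleton} is the set of points that are not leaves; it is a countable union of segments. We use the following facts from \cite[Chapter 1]{DLG02} and \cite[Sections 3 and 4]{DLG05}.

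\begin{itemize}
\item[{\bf (P1)}] There are finite measures $\ell^a$ on $T(a)$, with total masses $L^a$, such that $\bm=\int_0^\infty\ell^a\,da$. The measure $\bm$ has no atom and does not charge the skeleton. We have $N(L^a)=e^{-\alpha a}$. The functions
$$u_a(\lambda)=N\big(1-e^{-\lambda L^a}\big),\quad\kappa_a(\lambda)=N\big(1-e^{-\lambda\bm(B(\rho,a))}\big),\quad v(a)=N(\Gamma\geq a)$$
satisfy
$$\partial_au=-\psi(u),\ \ u_0=\lambda,\qquad\partial_a\kappa=\lambda-\psi(\kappa),\ \ \kappa_0=0,\qquad\int_{v(a)}^\infty\frac{dz}{\psi(z)}=a .$$

\item[{\bf (P2)}] Fix $a>0$. Given the part of $T$ below level $a$, the subtrees above level $a$, together with their roots, form a Poisson point measure with intensity $\ell^a(d\sigma)N(dT')$.

\item[{\bf (P3)}] For $\sigma\in T$, let $T_j$ be the subtrees that branch off the segment from $\rho$ to $\sigma$, and let $s_j$ be the distance from $\sigma$ to the root $\rho_j$ of $T_j$. For $a>0$ and measurable $F\geq0$,
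$$N\Big(\int\ell^a(d\sigma)\,e^{-\sum_jF(s_j,T_j)}\Big)=\exp\Big(-\int_0^a\psi'\big(N(1-e^{-F(s,T)})\big)\,ds\Big).$$

\item[{\bf (P4)}] If $\tau$ is a finite stopping time of $X$, the height process of $X_{\tau+\cdot}-X_\tau$ is $t\mapsto H_{\tau+t}-\min_{[\tau,\tau+t]}H$.
\end{itemize}

Set $\varphi=\psi'-\alpha$. Let $Q$ be the law of the point measure $\sum_j\delta_{(s_j,T_j)}$ whose Laplace functional is $\exp(-\int_0^\infty\varphi(N(1-e^{-F(s,T)}))ds)$. Writing $\bm_j$ for the mass measure of $T_j$, we set
$$M_{s,r}=\sum_{s<s_j\leq r}\bm_j\big(B(\rho_j,r-s_j)\big)\quad{\rm and}\quad M_r=M_{0,r}.$$
Then $M_{s,r}\leq M_r$, and $M_{s,r}$ has the law of $M_{r-s}$. These variables are independent for disjoint intervals $(s,r]$. By (P3), under the probability measure $e^{\alpha a}N(dT)\ell^a(d\sigma)$, the process $(\bm(B(\sigma,r)))_{r\leq a}$ has the law of $(M_r)_{r\leq a}$. Hence {\it a property of $M_r$ as $r\to0$ that holds $Q$-a.s.\ holds for $\bm(B(\sigma,r))$ at $\bm$-a.e.\ $\sigma$, $N$-a.e.} Moreover,
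\begin{equation}\label{laplace}
Q\big(e^{-\lambda M_r}\big)=e^{-\int_0^r\varphi(\kappa_s(\lambda))ds}\quad{\rm and}\quad e^{\alpha r}N\big(L^re^{-\lambda L^r}\big)=e^{-\int_0^r\varphi(u_s(\lambda))ds},
\end{equation}
where the second formula is obtained by differentiating $u_r$ in $\lambda$.

If $\psi(\lambda)=\beta\lambda^2$, then $\kappa_s(\lambda)=\sqrt{\lambda/\beta}\,\tanh(s\sqrt{\beta\lambda})$. So $M_r$ has the law of $\beta r^2S$, where $E(e^{-zS})=(\cosh\sqrt z)^{-2}$. The product formula for $\cosh$ shows that $S$ is a sum of independent exponential variables, the largest mean being $4/\pi^2$. Therefore
\begin{equation}\label{S}
P(S>s)\geq e^{-\pi^2s/4}\quad{\rm and}\quad E(e^{zS})=(\cos\sqrt z)^{-2},\quad0\leq z<\pi^2/4 .
\end{equation}

\subsection{Branching mechanisms and gauges.}

The functions $\psi'$ and $\varphi$ are unbounded Bernstein functions. In particular they are concave and increasing, so that
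\begin{equation}\label{concave}
\psi(\lambda)\leq\lambda\psi'(\lambda)\leq2\psi(\lambda),\qquad\psi'(K\lambda)\leq K\psi'(\lambda),\qquad\varphi(K\lambda)\leq K\varphi(\lambda),\qquad K\geq1 .
\end{equation}
Set $r_n=2^{-n}$. By (\ref{concave}) and the monotonicity of $g$, for any constants $K,K'>0$,
\begin{equation}\label{series}
I(g)<\infty\quad\Longleftrightarrow\quad\sum_nr_n\,\psi'\Big(\frac{K'r_n}{g(Kr_n)}\Big)<\infty .
\end{equation}

\begin{lemma}\label{mech}
\begin{itemize}
\item[(i)] If $q^*<4$, then $\limsup_{\lambda\to\infty}\psi'(2\lambda)/\psi'(\lambda)<2$.
\item[(ii)] Let $\lambda_k\to\infty$ with $q(\lambda_k)\to4$, and set $\psi_k(z)=\psi(\lambda_kz)/\psi(\lambda_k)$. Then $\psi_k(z)\to z^2$ and $\psi_k'(z)\to2z$, locally uniformly on $[0,\infty)$.
\item[(iii)] If $q_*>2$, there are $\eps,c,C>0$ such that for all $K,\lambda\geq1$ and all small $r$,
$$\psi'(K\lambda)\geq cK^\eps\psi'(\lambda),\qquad r\psi'(v(r))\leq C,\qquad v\big(\lambda/\psi(\lambda)\big)\leq C\lambda .$$
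\end{itemize}
\end{lemma}
\proof Let $\lambda_k\to\infty$ and $f_k(z)=\psi'(\lambda_kz)/\psi'(\lambda_k)$. These are Bernstein functions that lie between $1\wedge z$ and $1\vee z$, and $q(\lambda_k)=\int_0^2f_k/\int_0^1f_k$. Every subsequence has a further subsequence that converges on $(0,\infty)$ to a Bernstein function $f$, with $f(1)=1$.

If $f(2)=2$, concavity forces $f(z)=z$ on $(0,2]$, and then $q(\lambda_k)\to4$ along this subsequence. This proves (i).

If $q(\lambda_k)\to4$, then $\int_0^1(2f(z)-f(2z))dz=0$. As $f(z)/z$ is non-increasing, we get $f(z)=z$ on $(0,2]$, and then on $(0,\infty)$ by analyticity. Thus $f_k(z)\to z$, locally uniformly by monotonicity. Since $\psi_k(z)=\int_0^zf_k/\int_0^1f_k$, this proves (ii).

If $q_*>2$, iteration gives $\psi(K\lambda)\geq cK^{1+\eps}\psi(\lambda)$ for $K,\lambda\geq1$. Hence
$$\int_{K\lambda}^\infty\frac{dz}{\psi(z)}\leq CK^{-\eps}\frac{\lambda}{\psi(\lambda)}.$$
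The three claims of (iii) follow from these two bounds, (\ref{concave}) and (P1). \cqfd

The next lemma is the usual density theorem, in a form that needs no doubling assumption.

\begin{lemma}\label{density}
Let $\mu$ be a finite Borel measure on a compact metric space, let $A$ be a Borel set and let $K>0$.
\begin{itemize}
\item[(i)] If $\limsup_{r\to0}\mu(B(x,r))/g(r)\leq K$ on $A$, then $\cH^g(A)\geq\mu(A)/K$.
\item[(ii)] If $\limsup_{r\to0}\mu(B(x,r))/g(10r)\geq K$ on $A$, then $\cH^g(A)\leq\mu(A)/K$. If $g(2r)\leq Cg(r)$ near $0$, one may replace $g(10r)$ by $g(2r)$.
\end{itemize}
\end{lemma}
\proof For (i), let $K'>K$ and let $A_\delta$ be the set of $x\in A$ such that $\mu(B(x,r))\leq K'g(r)$ for all $r\leq\delta$. Any set of diameter $r\leq\delta$ that meets $A_\delta$ has measure at most $K'g(r)$. So $\cH^g(A)\geq\mu(A_\delta)/K'$, and $A_\delta\uparrow A$.

For (ii), let $K'<K$ and let $U\supset A$ be open. Consider the balls $B(x,r)\subset U$ with $r<\delta$ and $\mu(B(x,r))>K'g(10r)$. Vitali's lemma gives disjoint balls $B(x_i,s_i)$ in this family such that for every $n\geq0$,
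$$A\subset\bigcup_{i\leq n}B(x_i,s_i)\cup\bigcup_{i>n}B(x_i,5s_i).$$
Taking $n=0$ gives $\cH^g_{10\delta}(A)\leq\mu(U)/K'$. In the doubling case, use $g(2r)$ to define the family and let $n\to\infty$. \cqfd

\section{The mass of small balls.}\label{dens}

\subsection{The case $q^*<4$.}

We first show that $q^*<4$ makes tails heavy at every scale.

\begin{lemma}\label{tail}
Assume that $q^*<4$. There is $\eta\in(0,1)$ with the following property. For every $A>0$ there are $c>0$ and $\Lambda_0\geq0$ such that, if $r\leq1$, $\Lambda>\Lambda_0$ and $r\psi'(\Lambda)\leq A$, then
$$Q\big(M_r>\eta r/\Lambda\big)\geq c\,r\psi'(\Lambda)\quad{\rm and}\quad N\big(L^r\,;\,L^r>\eta/\Lambda\big)\geq c\,r\psi'(\Lambda).$$
In the stable case one can take $\Lambda_0=0$.
\end{lemma}
\proof By Lemma \ref{mech} (i), there are $\eta\in(0,1/3)$ and $C_0\geq0$ such that
$$\varphi(2x)\leq(2-3\eta)\varphi(x)+C_0,\quad x\geq0 .$$
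Let $Y$ stand either for $M_r/r$ under $Q$, or for $L^r$ under the probability measure $e^{\alpha r}L^r\cdot N$. By (\ref{laplace}), $E(e^{-\Lambda Y})=e^{-\Phi(\Lambda)}$, where $\Phi(\Lambda)=\int_0^r\varphi(f_s(\Lambda))ds$ and $f_s(\Lambda)$ is $\kappa_s(\Lambda/r)$ or $u_s(\Lambda)$.

In both cases $f_s$ is concave, $f_s(0)=0$ and $f_s(\Lambda)\leq\Lambda$. Since $\psi(x)\leq x\psi'(\Lambda)$ for $x\leq\Lambda$, the differential equations of (P1) give $f_s(\Lambda)\geq e^{-A}\Lambda/2$ for $s\in[r/2,r]$. Hence
$$\tfrac14e^{-A}\,r\varphi(\Lambda)\leq\Phi(\Lambda)\leq A\quad{\rm and}\quad\Phi(2\Lambda)\leq(2-3\eta)\Phi(\Lambda)+C_0r .$$
For $\Lambda$ larger than some $\Lambda_0$, we have $C_0r\leq\eta\Phi(\Lambda)$ and $\varphi(\Lambda)\geq\psi'(\Lambda)/2$. In the stable case $C_0=\alpha=0$, so no restriction is needed. The function $G=1-e^{-\Phi}$ then satisfies $G(2\Lambda)\leq(2-2\eta)G(\Lambda)$. Consequently,
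$$2\eta G(\Lambda)\leq2G(\Lambda)-G(2\Lambda)=E\big((1-e^{-\Lambda Y})^2\big)\leq\eta G(\Lambda)+P(Y>\eta/\Lambda).$$
Thus $P(Y>\eta/\Lambda)\geq\eta G(\Lambda)\geq c\,r\psi'(\Lambda)$. \cqfd

For stable trees and regular gauges, the next proposition is essentially contained in \cite{DLG06,Du10}.

\begin{proposition}\label{dicho}
Let $g$ be a gauge.
\begin{itemize}
\item[(i)] For any $\psi$, if $I(g)<\infty$, then $N$-a.e.\ every Borel set $A$ with $\bm(A)>0$ satisfies $\cH^g(A)=\infty$.
\item[(ii)] If $q^*<4$ and $I(g)=\infty$, then $N$-a.e.\ there is a Borel set $E$ with $\bm(T\backslash E)=0$ and $\cH^g(E)=0$.
\end{itemize}
\end{proposition}
\proof Since $\kappa_s(\lambda)\leq\lambda s$, (\ref{laplace}) gives
$$Q(M_r>x)\leq2\,Q(1-e^{-M_r/x})\leq2r\psi'(r/x).$$
If $I(g)<\infty$, then by (\ref{series}) the series $\sum_nQ(M_{r_n}>\eps g(r_{n+1}))$ converges for every $\eps>0$. So $M_r/g(r)\to0$ a.s., and Lemma \ref{density} (i) gives (i).

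Let us prove (ii). Fix $K>0$. For large $n$, let $\Lambda_n$ be the smaller of $\eta r_n/(Kg(20r_n))$ and the solution of $r_n\psi'(\Lambda)=1$. By (\ref{series}), $\sum_nr_n\psi'(\Lambda_n)=\infty$. The terms with $\Lambda_n\leq\Lambda_0$ have a finite sum. So Lemma \ref{tail}, with $A=1$, gives
$$\sum_nQ\big(M_{r_n,2r_n}>Kg(20r_n)\big)=\infty .$$
These events are independent. As $K$ is arbitrary, $\limsup_{r\to0}M_r/g(10r)=\infty$ a.s. We conclude by Lemma \ref{density} (ii). \cqfd

\subsection{Construction of a gauge when $q^*=4$.}\label{constr}

Let $\lambda_k\to\infty$ with $q(\lambda_k)\to4$, and set $\varrho_k=\lambda_k/\psi(\lambda_k)$, which tends to $0$. By Lemma \ref{mech} (ii), we can multiply each $\lambda_k$ by a number in $[1,3]$ so that $\varrho_k$ becomes a power of $1/2$, while $q(\lambda_k)$ still tends to $4$.

The functions $s\mapsto\kappa_{s\varrho_k}(z\psi(\lambda_k))/\lambda_k$ and $s\mapsto u_{s\varrho_k}(z\lambda_k)/\lambda_k$ solve the equations of (P1), with $\psi_k$ in place of $\psi$ and $z$ in place of $\lambda$. They therefore converge to $\sqrt z\tanh(s\sqrt z)$ and to $z/(1+sz)$, locally uniformly in $s$. Moreover $\varrho_k\varphi(\lambda_kz)\to2z$. By (\ref{laplace}), for every $s>0$:
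\begin{itemize}
\item under $Q$, $\psi(\lambda_k)M_{s\varrho_k}$ converges in law to $s^2S$;
\item under $e^{\alpha s\varrho_k}L^{s\varrho_k}\cdot N$, $\lambda_kL^{s\varrho_k}$ converges in law to the sum of two independent exponential variables with mean $s$.
\end{itemize}
We also note that for all $a,t>0$,
\begin{equation}\label{plus}
N\big((L^a-t)_+\big)\geq\tfrac12N\big(L^a\,;\,L^a>2t\big).
\end{equation}
By (\ref{S}) and the inequalities $\pi^2<10$ and $(\cos1)^{-2}<4$, we can extract a subsequence, one term after another, with the following properties. We index it by $k\geq2$ and we set $b_k=(\log k)/\psi(\lambda_k)$.
\begin{itemize}
\item[{\bf (G1)}] $\varrho_{k+1}\leq\varrho_k/8$ and $b_{k+1}\leq b_k/2$.
\item[{\bf (G2)}] $Q(M_{20\varrho_k}>800\,b_k)\leq4/k^2$.
\item[{\bf (G3)}] $Q(M_{\varrho_k/2}>b_k/10)\geq1/k$.
\item[{\bf (G4)}] $N\big((L^{\varrho_k/2}-\frac{\log k}{8\lambda_k})_+\big)\geq1/(4\sqrt k)$.
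\end{itemize}
Indeed, for fixed $k$, each of the last three inequalities holds strictly for the limit law, using (\ref{plus}) for (G4).

Let $g_0$ be the gauge that equals $b_k$ on $[20\varrho_{k+1},10\varrho_k]$, is affine on $[10\varrho_{k+1},20\varrho_{k+1}]$, and is constant on $[10\varrho_2,\infty)$. Note that $g_0(4\varrho_k)=g_0(10\varrho_k)=b_k$.

\begin{proposition}\label{exactm}
$N$-a.e.\ there is a Borel set $E$ of full mass such that
$$\tfrac1{800}\,\bm\leq\cH^{g_0}(\cdot\cap E)\leq10\,\bm .$$
\end{proposition}
\proof If $20\varrho_{k+1}<r\leq20\varrho_k$, then $M_r/g_0(r)\leq M_{20\varrho_k}/b_k$. So (G2) gives $\limsup M_r/g_0(r)\leq800$ a.s. The variables $M_{\varrho_k/2,\varrho_k}$ are independent, so (G3) gives $\limsup M_r/g_0(10r)\geq1/10$ a.s. Let $E$ be the set of points where $\bm(B(\sigma,r))$ satisfies both bounds, and apply Lemma \ref{density}. \cqfd

\noindent{\bf Proof of Theorem \ref{main} (i):} If $q^*=4$, then $g_0$ is exact for the mass measure. If $q^*<4$, Proposition \ref{dicho} shows that no gauge is, whether $I(g)$ is finite or not. \cqfd

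\section{Coverings of the tree.}\label{cover}

The covering costs of compact sets that appear below are measurable. Indeed, by compactness and the continuity of $g$, it suffices to use finite coverings by images under $p$ of finite unions of rational intervals.

\subsection{Hausdorff measures and the time parametrization.}

We first show that a finite Hausdorff measure can only induce a linear change of time. The argument is of the kind used in \cite{DLG06,Du12} to identify mass measures.

\begin{proposition}\label{clock}
For every gauge $g$, there is a constant $c(g)\in[0,\infty]$ such that $N$-a.e., $\cH^g(p([s,t]))=c(g)(t-s)$ for all $0\leq s<t\leq\zeta$. If $c(g)<\infty$, then $\cH^g=c(g)\,\bm$, $N$-a.e.
\end{proposition}
\proof If $\liminf_{r\to0}g(r)/r>0$, then $I(g)<\infty$, and Proposition \ref{dicho} (i) gives the result with $c(g)=\infty$. We may thus assume that $\liminf g(r)/r=0$. Segments are then $\cH^g$-null, and so is the skeleton.

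We work under the law of $X$, with the tree coded by $H$ on $[0,\infty)$. Since $H$ has no interval of constancy, each leaf has a single preimage under $p$. So $\nu(B)=\cH^g(p(B))$ defines a Borel measure on $[0,\infty)$ without atoms.

Let $\tau$ be a finite stopping time. Denote by $H'$ and $\nu'$ the objects associated with $X_{\tau+\cdot}-X_\tau$. By (P4), $d_{H'}$ and $d_H(\tau+\cdot,\tau+\cdot)$ agree on each excursion interval of $H'$ away from $0$. If $H'_t=0$, then $p(\tau+t)$ lies on the segment from $\rho$ to $p(\tau)$, which is null. Hence
$$\nu((\tau,\tau+t])=\nu'((0,t]),\quad t\geq0 .$$
The adapted process $A_t=\nu([0,t])$ therefore has independent stationary increments, with values in $[0,\infty]$.

Let $\xi=\inf\{t:A_t=\infty\}$. By Blumenthal's law, either $\xi=0$ a.s.\ or $\xi>0$ a.s. In the first case every interval has infinite measure, and $c(g)=\infty$. In the second case $A$ is a possibly killed subordinator that is continuous before $\xi$. So $A_t=c(g)t$ for $t<\xi$, for a finite constant $c(g)$. On $\{\xi<\infty\}$ we would have $\nu([0,\xi])<\infty$, and the strong Markov property would give $\nu((\xi,\xi+\delta])<\infty$ for some $\delta>0$. This is absurd. Thus $\nu$ is $c(g)$ times Lebesgue measure. The result under $N$ follows by considering the excursions of $H$. \cqfd

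\noindent{\bf Proof of Theorem \ref{main} (ii):} If $I(g)<\infty$, then $c(g)=\infty$. Suppose that $I(g)=\infty$ and $c(g)<\infty$. With the set $E$ of Proposition \ref{dicho} (ii), we get $c(g)\,\bm(T)=\cH^g(E)=0$, so $c(g)=0$. \cqfd

\subsection{The mean cost of a covering.}

Fix a gauge $g$. The {\it $r$-band} of a rooted tree is the set of its points with height in $[r,2r]$. Let $C_r$ be the infimum of $\sum_ig(\diam E_i)$ over all finite coverings of the $r$-band by sets of diameter less than $5r$. We set
$$g_n=g(4r_n)\quad{\rm and}\quad w_n=N(C_{r_n})/r_n .$$

\begin{lemma}\label{rec}
\begin{itemize}
\item[(i)] $w_n\leq g_n\,v(r_n)/r_n$.
\item[(ii)] The sequence $(w_n)$ is non-decreasing. If $w_{n+1}>0$, then
$$w_n\leq w_{n+1}\Big(1-\tfrac12N\big((L^{r_{n+1}}-t_n)_+\big)\Big),\quad{\it where}\quad t_n=\frac{g_n}{r_{n+1}w_{n+1}} .$$
\item[(iii)] If $c(g)=\infty$, then $w_n\to\infty$.
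\end{itemize}
\end{lemma}
\proof The $r$-band has diameter at most $4r$, and it is empty if $\Gamma<r$. So $C_{r_n}\leq g_n\un_{\{\Gamma\geq r_n\}}$, which gives (i).

The $r_n$-band of $T$ is the union of the $r_{n+1}$-bands of the subtrees above level $r_{n+1}$ and of the subtrees above level $r_n$. Let $\Sigma_1$ and $\Sigma_2$ be the sums of $C_{r_{n+1}}$ over these two families. Then
$$C_{r_n}\leq g_n\wedge(\Sigma_1+\Sigma_2)\leq(g_n\wedge\Sigma_1)+\Sigma_2 .$$
Set $x=r_{n+1}w_{n+1}$. By (P2), $N(\Sigma_2)\leq x$, and the conditional mean of $\Sigma_1$ given the tree below level $r_{n+1}$ is $xL^{r_{n+1}}$. If $x=0$, then $w_n=0$. Otherwise, Jensen's inequality gives
$$N(g_n\wedge\Sigma_1)\leq x\,N\big(t_n\wedge L^{r_{n+1}}\big)\leq x\Big(1-N\big((L^{r_{n+1}}-t_n)_+\big)\Big).$$
Since $r_n=2r_{n+1}$, this proves (ii).

For $n\geq1$, the $1$-band $B$ of $T$ is the union of the $r_n$-bands of the subtrees above $1/r_n$ positive levels. So by (P2) it has a covering of mesh at most $5r_n$ whose mean cost is arbitrarily close to $w_n$, or smaller. Thus $N(\cH^g(B))\leq\lim w_n$. On $\{\Gamma>1\}$, the set $B$ contains the image of a non-trivial interval. So (iii) follows from Proposition \ref{clock}. \cqfd

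\noindent{\bf Proof of Theorem \ref{main} (iii):} We take $g=g_0$. Proposition \ref{exactm} gives $c(g_0)>0$. Suppose that $c(g_0)=\infty$, so that $w_n\to\infty$. Define $n(k)$ by $r_{n(k)}=\varrho_k$; then $g_{n(k)}=b_k$. By Lemma \ref{rec} (i) and Lemma \ref{mech} (iii),
$$w_{n(k)}\leq C\,b_k\lambda_k/\varrho_k=C\log k .$$
On the other hand, for large $k$,
$$t_{n(k)}=\frac{2\log k}{\lambda_k\,w_{n(k)+1}}\leq\frac{\log k}{8\lambda_k}.$$
Lemma \ref{rec} (ii) and (G4) then give $w_{n(k)}\leq(1-\frac1{8\sqrt k})\,w_{n(k+1)}$. Hence $w_{n(k)}\geq ce^{c\sqrt k}$ for large $k$, a contradiction. So $0<c(g_0)<\infty$, and the gauge $g_0/c(g_0)$ has the required property. \cqfd

\noindent{\bf Proof of Theorem \ref{test}:} The case $I(g)<\infty$ is Proposition \ref{dicho} (i). Let $I(g)=\infty$. By Theorem \ref{main} (ii) and Lemma \ref{rec} (iii), it is enough to derive a contradiction from $w_n\to\infty$.

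For large $n$, set
$$\mu_n=\frac{r_n}{g_n}\quad{\rm and}\quad\Lambda_n=\frac{\eta}{2t_n}=\frac\eta4\,w_{n+1}\mu_n .$$
Lemma \ref{rec} (i) gives $r_{n+1}w_{n+1}\leq g_nv(r_{n+1})$. So $\Lambda_n\leq v(r_{n+1})$, and by Lemma \ref{mech} (iii), $r_{n+1}\psi'(\Lambda_n)$ is bounded by a constant $A$. Let $\Lambda_0$ be given by Lemma \ref{tail}, and let $J=\{n:\mu_n>1\vee\Lambda_0\}$. By (\ref{series}),
\begin{equation}\label{div}
\sum_{n\in J}r_n\psi'(\mu_n)=\infty .
\end{equation}
For large $n\in J$ we have $\Lambda_n\geq\mu_n$. By (\ref{plus}), Lemma \ref{tail} and Lemma \ref{mech} (iii),
$$N\big((L^{r_{n+1}}-t_n)_+\big)\geq c\,r_n\psi'(\Lambda_n)\geq c\,w_{n+1}^\eps\,r_n\psi'(\mu_n).$$
We insert this bound in Lemma \ref{rec} (ii) and use $(1-y)^{-\eps}\geq1+\eps y$. We get
$$w_n^{-\eps}-w_{n+1}^{-\eps}\geq c\,r_n\psi'(\mu_n)\quad\hbox{for all large }n\in J .$$
The left side is non-negative for all large $n$, and its sum over $n$ is finite. This contradicts (\ref{div}). \cqfd

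\section{The Brownian tree and super-Brownian motion.}\label{last}

\subsection{Proof of Theorem \ref{brown}.}

Here $\psi(\lambda)=\beta\lambda^2$, $v(a)=1/(\beta a)$ and $g(r)=r^2\log\log(1/r)$ near $0$. By \cite{DLG06}, $c(g)<\infty$. This also follows from Lemma \ref{rec}. Indeed $w_n\leq C\log n$, and $N((L^a-t)_+)=e^{-t/(\beta a)}$, so $w_n\to\infty$ would imply $w_n\leq(1-\frac1{2\sqrt n})w_{n+1}$ for large $n$, which is impossible.

\medskip
\noindent$\bullet$ {\it Upper bound.} Fix $a\in(0,1)$. The variables $M_{a^{n+1},a^n}$ are independent, and by (\ref{S}),
$$Q\Big(M_{a^{n+1},a^n}>\frac{4\beta}{\pi^2}(1-a)^2a^{2n}\log n\Big)\geq\frac1n .$$
Since $g(2a^n)\sim4a^{2n}\log n$ and $a$ is arbitrary, $\limsup M_r/g(2r)\geq\beta/\pi^2$ a.s. By the doubling case of Lemma \ref{density} (ii), some set $E$ of full mass satisfies $\cH^g(E)\leq\pi^2\bm(T)/\beta$. Thus $c(g)\leq\pi^2/\beta$.

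\medskip
\noindent$\bullet$ {\it Lower bound.} We now have to control balls with arbitrary centres. Fix $\eps\in(0,1/2)$. For large $n$, set
$$s_n=(1+\eps)^{-n},\quad h=\eps s_n,\quad R=(1+2\eps)s_n,$$
$$\theta=\frac{(1-\eps)\pi^2}{4\beta R^2},\quad\theta'=\frac{(1-\eps/2)\pi^2}{4\beta R^2},\quad y_n=\frac{(1+\eps)\log n}{\theta}.$$
Consider the levels $jh\in[1/2,3]$ with $j$ an integer, and the subtrees above these levels whose height is at least $h$. Call their roots {\it $n$-points}. Call $B(z,R)$ {\it $n$-heavy} if $z$ is an $n$-point and $\bm(B(z,R))>y_n$. Let $V_n$ be the union of the $n$-heavy balls.

The function $F(x)=x\un_{\{x>y_n\}}$ satisfies $F(x)\leq Cs_n^2\,n^{-1-\eps}e^{\theta'x}$, where constants may depend on $\eps$. By (P2), the Mecke formula for Poisson measures, and (P3),
\begin{align*}
N(\bm(V_n))&\leq\frac3h\int N(dT)\,\un_{\{\Gamma\geq h\}}\,Q\Big(F\big(M_R+\bm(B(\rho,R))\big)\Big)\\
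&\leq Cs_n\,n^{-1-\eps}\;Q\big(e^{\theta'M_R}\big)\Big(v(h)+N\big(e^{\theta'\bm(B(\rho,R))}-1\big)\Big).
\end{align*}
By (\ref{S}), $Q(e^{\theta'M_R})\leq C$. By analytic continuation of $\kappa_R$,
$$N\big(e^{\theta'\bm(B(\rho,R))}-1\big)=\sqrt{\theta'/\beta}\,\tan\big(R\sqrt{\beta\theta'}\big)\leq C/s_n .$$
Hence $N(\bm(V_n))\leq Cn^{-1-\eps}$, and $\sum_n\bm(V_n)<\infty$, $N$-a.e.

Let $B$ be the $1$-band of $T$. Let $A$ be a set that meets $B$, with $2s_{n+1}<\diam A\leq2s_n$ and $n$ large. In a real tree, $A$ is contained in the ball of radius $\frac12\diam A$ centred at the midpoint of a diameter of $\overline A$. This midpoint has an ancestor at distance less than $2h$ that is an $n$-point $z$. So $A\subset B(z,R)$. Therefore either $A\subset V_n$, or
$$\bm(A)\leq y_n\leq(1+K\eps)\,\frac{\beta}{\pi^2}\,g(\diam A),$$
where $K$ is an absolute constant. Summing over a covering of $B$, we get for large $n_0$
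$$\bm(B)\leq\sum_{n\geq n_0}\bm(V_n)+(1+K\eps)\frac{\beta}{\pi^2}\,\cH^g(B).$$
Letting $n_0\to\infty$ and then $\eps\to0$ gives $c(g)\geq\pi^2/\beta$. \cqfd

\subsection{Proof of Theorem \ref{super}.}

Here $\psi(\lambda)=\lambda^\gamma$ and $v(a)=((\gamma-1)a)^{-1/(\gamma-1)}$. Given $T$, let $(W_\sigma)_{\sigma\in T}$ be Brownian motion in $\R^{D_0}$ indexed by $T$, with $W_\rho=y$; it has a continuous version. Denote by $\bN_y$ the resulting measure and by $\cZ_a$ the image of $\ell^a$ under $W$. By \cite[Section 6]{DLG05}, $Z_t$ is the sum of the measures $\cZ_t$ over the atoms of a Poisson measure with intensity $\int Z_0(dy)\bN_y$. Only finitely many terms are non-zero, so it is enough to study $\cZ_t$ under $\bN_0$. The support of $\cZ_a$ is contained in the compact set $K_a=W(T(a))$.

\medskip
\noindent$\bullet$ {\it The integral converges.} Apply (P3) conditionally on the motion along the segment from $\sigma$ to $\rho$. If $\xi$ is a Brownian motion started at $0$, this gives
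$$\bN_0\Big(\int\cZ_t(dy)\,e^{-\lambda\cZ_t(B(y,r))}\Big)=E\exp\Big(-\int_0^t\psi'(U_s(\xi_s))\,ds\Big),$$
where
$$U_s(y)=\bN_y\big(1-e^{-\lambda\cZ_s(B(0,r))}\big)\leq\lambda P(|y+\xi_s|\leq r)\leq C\lambda\big(1\wedge(r^2/s)^{D_0/2}\big).$$
Since $D_0(\gamma-1)/2>1$, the integral in the exponential is at most $Cr^2\lambda^{\gamma-1}$. So, under the probability measure $\bN_0(d\omega)\cZ_t(dy)$, the event $\{\cZ_t(B(y,r))>x\}$ has probability at most $Cr^2x^{1-\gamma}$. By the Borel-Cantelli lemma along dyadic radii, $\cZ_t(B(y,r))/g(r)\to0$ a.s. Lemma \ref{density} (i) shows that the support has infinite measure when $\cZ_t\neq0$.

\medskip
\noindent$\bullet$ {\it The integral diverges.} We adapt Lemma \ref{rec}, keeping track of where the cost is located in space.

We first check that $R_1=\max\{|y|:y\in K_1\}$, with $\max\emptyset=0$, has finite moments under $\bN_0$. For $\sigma\in T(1)$, let $\sigma_n$ be its ancestor at height $1-r_n$. The mean number of possible points $\sigma_n$ is $v(r_n)$. So for $n\geq1$,
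$$\bN_0\Big(\max_{\sigma\in T(1)}|W_{\sigma_n}-W_{\sigma_{n-1}}|^{k}\Big)\leq C_k\,v(r_n)\,r_n^{k/2}.$$
The $k$-th roots are summable when $k>2/(\gamma-1)$, which proves the claim.

Cover $K_a$ by those balls of radius $\sqrt a$, centred on the lattice $\sqrt{a/D_0}\,\mathbb{Z}^{D_0}$, that meet it. We call this the {\it direct covering}. For a random finite family of balls $B(y_i,s_i)$, define its {\it mean cost} and its {\it moment} by
$$x=\bN_0\Big(\sum_ig(2s_i)\Big)\quad{\rm and}\quad\bN_0\Big(\sum_i|y_i|^2g(2s_i)\Big).$$
By scaling and the moment bound on $R_1$, the direct covering has mean cost $x=Cg(2\sqrt a)v(a)$ and moment at most $Dax$, where $D$ does not depend on $a$. We take $D\geq3D_0$, and we set
$$b=4\sqrt{2D}\quad{\rm and}\quad\tilde g_n=g(2b\sqrt{r_n}).$$
An {\it $n$-rule} is a measurable, possibly randomized, choice of a finite covering of $K_{r_n}$ by balls of radii at most $b\sqrt{r_n}$, empty if $K_{r_n}$ is empty, whose mean cost $x$ is finite and whose moment is at most $Dr_nx$. Let $x_n$ be the infimum of the mean costs of $n$-rules. The direct covering gives
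\begin{equation}\label{apriori}
x_{n+1}\leq C\tilde g_n\,v(r_{n+1}).
\end{equation}

Take an $(n+1)$-rule with mean cost $x>0$. Apply it independently, after translation, to each subtree above level $r_{n+1}$. This yields a covering of $K_{r_n}$. Write $L=L^{r_{n+1}}$, and condition on the tree below level $r_{n+1}$, without its spatial positions. Each root of a subtree then has a centred Gaussian position, with variance $r_{n+1}$ in each coordinate. So the conditional mean cost is $xL$, and the conditional moment is at most
$$(D_0+D)\,r_{n+1}\,xL\leq\tfrac23Dr_n\,xL .$$
Let $\Sigma$ be the cost of the balls centred in $B(0,\sqrt{2Dr_n})$. By Markov's inequality, the conditional mean of $\Sigma$ is at least $xL/2$. These balls are contained in $B(0,b\sqrt{r_n})$, because $\frac14+\frac1{\sqrt2}<1$.

When $\Sigma>\tilde g_n$, replace them by the single ball $B(0,b\sqrt{r_n})$, but only with probability $1/3$. The moment does not increase. The mean cost becomes
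$$x'=x-\tfrac13\bN_0\big((\Sigma-\tilde g_n)_+\big)\geq\tfrac23x .$$
We have therefore obtained an $n$-rule. In particular $x_n\leq x_{n+1}$; if $x=0$, no replacement is needed.

Suppose that $x_{n+1}>0$ and $x\leq2x_{n+1}$. By (\ref{apriori}), Lemma \ref{tail} applies with $r=r_{n+1}$, $\Lambda=\eta x/(4\tilde g_n)$ and a constant $A$ independent of $n$. With Jensen's inequality and (\ref{plus}), it gives
$$\bN_0\big((\Sigma-\tilde g_n)_+\big)\geq N\big((xL/2-\tilde g_n)_+\big)\geq c\,x\,r_n\,(x/\tilde g_n)^{\gamma-1}.$$
Letting $x\downarrow x_{n+1}$, we get $x_n\leq x_{n+1}(1-c\,r_n(x_{n+1}/\tilde g_n)^{\gamma-1})$. So, if $x_{n_0}>0$, then for all $n\geq n_0$,
$$x_n^{1-\gamma}-x_{n+1}^{1-\gamma}\geq c\,r_n\,\tilde g_n^{\,1-\gamma}.$$
The right side has an infinite sum because the integral diverges. Hence $x_n=0$ for all $n$.

Finally, for $r_n<t$, apply an $n$-rule of arbitrarily small mean cost to the subtrees above level $t-r_n$. This shows that $\cH^g_{2b\sqrt{r_n}}(K_t)=0$, $\bN_0$-a.e. Thus $\cH^g(K_t)=0$. \cqfd

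We conclude with an example showing that a small perturbation of a stable mechanism can change the answer in Theorem \ref{main}.

\begin{example}\label{ex}
Fix $1<\gamma'<\gamma<2$ and set $a_k=2^{-k^2}$. Define
$$\chi(z)=\int_0^1(e^{-zy}-1+zy)\frac{dy}{y^{1+\gamma'}}\quad{\rm and}\quad\psi(\lambda)=\lambda^\gamma+\sum_{k\geq1}k\,a_k^{-\gamma}\chi(a_k\lambda).$$
The function $\chi(z)$ is comparable to $z^2\wedge z^{\gamma'}$, and $\chi(2z)\geq2^{\gamma'}\chi(z)$. So $\psi$ is a branching mechanism with $q_*\geq2^{\gamma'}>2$, and for large $\lambda$,
$$\lambda^\gamma\leq\psi(\lambda)\leq C\lambda^\gamma\sqrt{\log\lambda}.$$
Let $\lambda_k=k^{-1/(4-2\gamma)}/a_k$. At $\lambda_k$ and at $2\lambda_k$, the $k$-th term of the series is of order $\sqrt k\,\lambda_k^\gamma$, while all the other terms add up to $O(\lambda_k^\gamma)$. Since $a_k\lambda_k\to0$ and $\chi(2z)/\chi(z)\to4$ as $z\to0$, we get $q(\lambda_k)\to4$. The mass measure of this L\'evy tree is therefore a Hausdorff measure, whereas every Hausdorff measure of the $\gamma$-stable tree is zero or infinite. \cq
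\end{example}

\end{document}
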